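# A NO-LOSE THEOREM FOR PAIR PRODUCTION OF HEAVY NEUTRAL HIGGS BOSONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the Born rate for neutral Higgs pair production has a lower bound that is independent of the number of doublets and singlets and of their mixing, and we find its optimal form at threshold.

Gunion [1] found that an $e^+e^-$ collider yields at least 100 events in $H^0A^0$ and in $H^+H^-$ for Higgs masses up to about $0.4\sqrt s$ in the Minimal Supersymmetric Model (MSSM), given $10\ {\rm fb}^{-1}$ at $\sqrt s=500$ GeV. Later studies bring the reach close to $\sqrt s/2$ in the MSSM and in two-doublet models [2]. The $H^+H^-$ rate is fixed by gauge invariance and is unchanged when doublets and singlets are added. The neutral rate is not. Its coupling strength can be shared among many pairs, some of them too heavy to be produced.

For $Z$+Higgs production, a first-moment sum rule controls this dilution [3], and Espinosa and Gunion turned it into a no-lose theorem for arbitrary Higgs sectors [4]. For pair production, the closest results are the coupling sum rules of Ref. [5], extended in Ref. [6]. With $N_D$ doublets and $N_S$ complex singlets, the general rule of Ref. [5] gives a signal when $N_D+N_S$ neutral bosons are light, and that signal may be entirely $Z$+Higgs. In the next-to-minimal model (NMSSM), approximate degeneracy of the heavy states follows from an expansion of the mass matrices [7]. We know of no earlier lower bound on the pair rate that is uniform in the field content.

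Consider any number of doublets and neutral singlets, with any renormalizable potential and any amount of CP violation. Choose a charged Higgs boson $H^\pm$. Let $Z_4$ be the coefficient of $|\Phi_0^\dagger\Phi_1|^2$ in the potential, where $\Phi_0$ carries the vacuum value $v=246$ GeV and $\Phi_1$ contains $H^+$. Define

$$\bar m^2=m_{H^\pm}^2+\tfrac12 Z_4v^2,\qquad \beta=\sqrt{1-4\bar m^2/s},$$

and suppose that $\sqrt s>2\bar m$. Let $F$ be the cross section summed over all neutral pairs, in units of the full-strength cross section for a massless pair. A degenerate $H^0A^0$ pair has $F=\beta^3$. We prove three statements.

**(A)** With two doublets and any number of singlets, $F\ge\beta^3$. This is optimal.

**(B)** With any number of doublets and singlets, $F\ge\frac12\beta^4(1+\beta^2)$.

**(C)** With any number of doublets and singlets, $F\ge\frac16\beta^{7/2}$. As $\beta\to0$, uniformly in the model,

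$$F\ \ge\ c_*\,\beta^{7/2}\Big[1-O\big(\sqrt{\beta\ln(1/\beta)}\big)\Big],\qquad c_*=\frac{2^{17/4}\sqrt\pi}{21\,\Gamma(3/4)^2}\simeq1.069 .$$

Neither the exponent $7/2$ nor the constant $c_*$ can be improved.

Thus the familiar $\beta^3$ law can fail once there is a third doublet, but only by half a power of $\beta$. In supersymmetric models with singlet coupling $\lambda\le0.7$ we also show that $\bar m^2\le m_{H^\pm}^2+(92\ {\rm GeV})^2$ at tree level. The guaranteed rate then depends on the charged Higgs mass alone.

All of these statements concern production at Born level, with narrow widths and with lepton Yukawa couplings neglected.

## 1. Couplings and Rates

The gauge group is that of the Standard Model, and the vacuum is a neutral local minimum. Choose doublets $\Phi_0,\Phi_1,\dots,\Phi_n$ so that only $\Phi_0$ has a vacuum value and the charged components of the others are mass eigenstates. After removal of the Goldstone boson, the real neutral fields have orthonormal mass eigenstates $h_i$ with masses $m_i\ge0$.

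The $Zh_ih_j$ coupling is $(g/2c_W)J_{ij}$. The real antisymmetric matrix $J$ rotates the plane $({\rm Re}\,\Phi_a^0,{\rm Im}\,\Phi_a^0)$ by $90^\circ$ for each $a\ge1$. It annihilates ${\rm Re}\,\Phi_0^0$ and the singlets. In particular $\|J\|\le1$.

The standard cross section [8] gives $\sum_{i<j}\sigma(e^+e^-\to h_ih_j)=\sigma_0F$, with

$$\sigma_0=\frac{G_F^2m_Z^4\,[1+(1-4s_W^2)^2]}{96\pi s\,(1-m_Z^2/s)^2},\qquad F=\tfrac12\sum_{i,j}J_{ij}^2\,f_{ij},\qquad f_{ij}=\ell(m_i,m_j)^{3/2}. \tag{1}$$

In Sections 1–4 we set $s=1$. With $S=m+m'$ and $D=m-m'$,

$$\ell(m,m')=(1-S^2)(1-D^2)=1-2(m^2+m'^2)+(m^2-m'^2)^2$$

for $S<1$, and $\ell=0$ otherwise. Write $x_+=\max(x,0)$. Since $S^2\le2(m^2+m'^2)$,

$$\ell\ \ge\ (1-2m^2-2m'^2)_+ . \tag{2}$$

Let $\Pi$ project onto the two neutral components of $\Phi_1$, and put $K=J\Pi=\Pi J$, so that $KK^T=\Pi$. Then $p_{ij}=\frac12K_{ij}^2$ is a symmetric probability distribution with marginals $n_i=\frac12\Pi_{ii}$. Angle brackets will denote averages with these weights.

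Set the singlets to their vacuum values. The terms of the potential that give mass to $\Phi_1$ have the form

$$(Y+Z_3|\Phi_0|^2)\,|\Phi_1|^2+Z_4|\Phi_0^\dagger\Phi_1|^2+{\rm Re}\,[Z_5(\Phi_0^\dagger\Phi_1)^2].$$

The $Z_5$ term is traceless in the neutral plane. Taking the trace of the mass matrix over that plane therefore gives

$$\langle m^2\rangle=\sum_in_im_i^2=\bar m^2=\tfrac14(1-\beta^2). \tag{3}$$

This is the analogue for $\Phi_1$ of the sum rule of Refs. [3,4]. It is the only property of the potential that enters our lower bounds.

## 2. Two Doublets

With two doublets $J=K$, however many singlets there are. Hence $F=\langle f\rangle$. Equations (2) and (3) and Jensen's inequality give

$$F\ge\big\langle(1-2m_i^2-2m_j^2)_+^{3/2}\big\rangle\ge(1-4\bar m^2)^{3/2}=\beta^3 .$$

Equality holds when both neutral components of $\Phi_1$ are eigenstates of mass $\bar m$. This proves (A).

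## 3. Any Number of Doublets

With more doublets, $J_{ij}$ is a sum of contributions that can cancel, so $F$ is no longer an average over $p_{ij}$. Applying Jensen's inequality to all the doublets together is useless if some are very heavy. The following estimate isolates $\Phi_1$.

Let $a_i=a(m_i)$ take values in $[-L,L]$, and put $w_{ij}=(a_i+a_j)_+$. Assume that $w_{ij}=0$ whenever $f_{ij}=0$, and read $w^2/f$ as zero in that case. Let $E(t)$ project onto the eigenstates with $a_i>t$. On the range of $\Pi$ define the $2\times2$ matrices

$$q(t)=\Pi E(t)\Pi,\qquad \hat q(t)=K^TE(t)K,\qquad X(t)=\hat q(t)+q(-t)-1 .$$

Both $q$ and $\hat q$ lie between 0 and 1, so $\|X\|\le1$. Write ${\rm tr}=\frac12{\rm Tr}$, and let integrals over $t$ run from $-L$ to $L$. Both $\int{\rm tr}\,q\,dt$ and $\int{\rm tr}\,\hat q\,dt$ equal $\langle a\rangle+L$. We define

$$\delta=\int{\rm tr}\,X\,dt=2\langle a\rangle,\qquad \epsilon=\int{\rm tr}\,X^2\,dt .$$

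**Lemma.** If $\delta>0$, then

$$F\ \ge\ \frac{(\delta+\epsilon)^2}{4\,\langle w^2/f\rangle}. \tag{4}$$

*Proof.* Note that $w_{ij}=\int\mathbf 1(a_i>t)\,\mathbf 1(a_j>-t)\,dt$. With $P=J^TE(t)J$ and $Q=E(-t)$, it follows that

$$N\equiv\sum_{i,j}w_{ij}K_{ij}J_{ij}=\int{\rm Tr}(\Pi PQ)\,dt=\tfrac12\int{\rm Tr}\,\Pi(PQ+QP)\,dt .$$

Put $R=P+Q-1$. Since $0\le P,Q\le1$,

$$PQ+QP=R+R^2+(P-P^2)+(Q-Q^2)\ \ge\ R+R^2 .$$

(This is an uncertainty relation of the Landau–Pollak type [9].) Now $\Pi R\Pi=X$ and $\Pi R^2\Pi\ge X^2$, so $N\ge\delta+\epsilon$. The Cauchy–Schwarz inequality gives

$$N^2\le\Big(\sum_{i,j} J_{ij}^2f_{ij}\Big)\Big(\sum_{i,j} K_{ij}^2w_{ij}^2/f_{ij}\Big)=4F\,\langle w^2/f\rangle .\qquad\square$$

To prove (B), take $a(m)=\max(\frac12-2m^2,-\frac12)$ and $L=\frac12$. Then $w_{ij}=(1-2m_i^2-2m_j^2)_+$, so (2) gives $w^2/f\le w^{1/2}$. Equation (3) gives $\delta\ge\beta^2$, and Cauchy–Schwarz gives $\epsilon\ge\delta^2$. Moreover,

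$$\langle w\rangle=\int{\rm tr}\,[\hat q(t)q(-t)]\,dt\le\tfrac14\int{\rm tr}\,(1+X)^2dt=\tfrac14(1+2\delta+\epsilon).$$

Using $\langle w^{1/2}\rangle\le\langle w\rangle^{1/2}$ in (4), we find

$$F\ge\frac{(\delta+\epsilon)^2}{2\sqrt{1+2\delta+\epsilon}}\ge\tfrac12\delta^2(1+\delta)\ge\tfrac12\beta^4(1+\beta^2).$$

The second step holds because the fraction increases with $\epsilon$. This proves (B).

## 4. The Threshold Region

Inequality (2) replaces the true threshold $m+m'=1$ by its tangent in the plane of squared masses. To prove (C) we keep its curvature. With $y=m-\frac12$, take $L=\frac13$ and

$$a(m)=-y+\tfrac43y^3\quad(m\le1),\qquad a(m)=-\tfrac13\quad(m\ge1).$$

On $[0,1]$ this function is decreasing and obeys $a(m)+a(1-m)=0$ and $\frac23|y|\le|a|\le|y|$. Thus $w=0$ for $S\ge1$, while for $S<1$

$$w=(1-S)\big[1-D^2-\tfrac13(1-S)^2\big],\qquad \frac{\ell}{w}\ge\frac{1+S}{1-\frac13(1-S)^2}\ge\max\big(\tfrac32,\,1+S\big). \tag{5}$$

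Define $\psi=m^2-\frac14+a(m)$. It equals $y^2(1+\frac43y)$ for $m\le1$ and $m^2-\frac7{12}$ for $m\ge1$. It increases with $|y|$ on each side of $y=0$, and $\psi\ge a^2/3$ everywhere. By (3),

$$\delta=\tfrac12\beta^2+2\langle\psi\rangle. \tag{6}$$

**The uniform bound.** Put $r^2=\langle a^2\rangle$. Then $\langle w\rangle\le2r$, and (5) gives

$$\langle w^2/f\rangle\le(2/3)^{3/2}(2r)^{1/2},\qquad \delta\ge\tfrac12\beta^2+\tfrac23r^2 . \tag{7}$$

Insert these in (4), drop $\epsilon$, and minimize over $r$. The minimum is at $r^2=3\beta^2/28$ and equals $0.185\ldots\times\beta^{7/2}$, which exceeds $\frac16\beta^{7/2}$.

**An inequality for probability measures.** For a measure $\nu$ on the line let $I[\nu]=\iint|x-x'|^{1/2}\,\nu(dx)\,\nu(dx')$. The representation $|x|^{1/2}={\rm const}\times\int_0^\infty(1-\cos kx)\,k^{-3/2}dk$ shows that

$$I[\nu]\le0\quad\text{for every signed measure of total mass zero and compact support.} \tag{8}$$

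For a compactly supported probability measure with second moment $r^2$, one has the sharp bound

$$I[\nu]\le\kappa\,r^{1/2},\qquad \kappa=\tfrac87\big(\tfrac72\big)^{1/4}U_0\simeq0.993,\qquad U_0=\frac{3\,\Gamma(3/4)^2}{4\sqrt\pi}. \tag{9}$$

Equality holds for the normalized density $\rho(t)\propto(1-t^2)^{1/4}$ on $[-1,1]$ and its dilations. This extremal density is known from the study of power-law interaction energies [10]. We include a short proof.

For $|x|<1$, the function $(z-x)^{1/2}(z^2-1)^{1/4}$ is analytic off $[-1,1]$. Its imaginary part on the upper edge of the cut is $2^{-1/2}|x-t|^{1/2}(1-t^2)^{1/4}$. The coefficient of $1/z$ in its expansion at infinity is $-\frac14(1+\frac12x^2)$. Integrating around the cut and normalizing gives

$$U(x)\equiv\int|x-t|^{1/2}\rho(t)\,dt=U_0\big(1+\tfrac12x^2\big)\qquad(|x|\le1).$$

The function $U$ is continuously differentiable and is concave on each side of $[-1,1]$. It therefore lies below this parabola everywhere. The second moment of $\rho$ is $\frac27$, so $I[\rho]=\frac87U_0$. Rescale $\nu$ to have the same second moment, and apply (8) to $\nu-\rho$. This gives $I[\nu]\le2\int U\,d\nu-I[\rho]\le\frac87U_0$, which is (9).

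**The sharp lower bound.** All $O(\cdot)$ constants in this part are absolute. We may assume $F\le2\beta^{7/2}$. Then (4) and (7) give

$$\big(\tfrac23r^2+\epsilon\big)^2=O(\beta^{7/2}r^{1/2}),$$

so $r=O(\beta)$ and $\epsilon=O(\beta^2)$. For an open channel, $1-S\le\frac32(|a_i|+|a_j|)$. Hence (5) gives

$$\langle w^2/f\rangle\le2^{-3/2}\langle w^{1/2}\rangle+O(\beta^{3/2}). \tag{10}$$

To bound $\langle w^{1/2}\rangle$, let $\Pi_j=\Pi|h_j\rangle\langle h_j|\Pi$. These are positive $2\times2$ matrices with $\sum_j\Pi_j=1$ and ${\rm tr}\,\Pi_j=n_j$. We have

$$\langle w^{1/2}\rangle=\sum_j\int_{t>-a_j}\frac{{\rm tr}[\hat q(t)\Pi_j]}{2\sqrt{t+a_j}}\,dt,\qquad \hat q(t)=\sum_i\Pi_i\,\mathbf 1(a_i\le-t)+X(t).$$

The first term of $\hat q$ contributes

$$\sum_{i,j}{\rm tr}(\Pi_i\Pi_j)\,(a_j-a_i)_+^{1/2}=\tfrac12\sum_{i,j}{\rm tr}(\Pi_i\Pi_j)\,|a_i-a_j|^{1/2}.$$

Write $\Pi_i=n_i1+T_i$, where $T_i$ is symmetric and traceless and $\sum_iT_i=0$. Applying (8) to each matrix element of $T_i$ bounds this contribution by $\frac12I[\nu]$. Here $\nu$ is the distribution of $a_i$ with weights $n_i$.

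For the second term use $|{\rm tr}(X\Pi_j)|\le n_j\|X\|$, and split the integral at $t+a_j=\beta^2$. The lower part contributes at most $\beta$, since $\|X\|\le1$. The upper part contributes at most $\sqrt{\epsilon\ln(1/\beta)}$, by Cauchy–Schwarz and $\|X\|^2\le2\,{\rm tr}X^2$. Therefore

$$\langle w^{1/2}\rangle\le\tfrac12I[\nu]+O\big(\beta\sqrt{\ln(1/\beta)}\big). \tag{11}$$

Finally, let $\tilde a$ be $a$ truncated to $[-\beta^{1/2},\beta^{1/2}]$, and put $\langle\tilde a^2\rangle=\beta^2z^2$. Since $\langle|a-\tilde a|^{1/2}\rangle\le\beta^{-3/4}r^2$, inequality (9) gives

$$I[\nu]\le\kappa(\beta z)^{1/2}+O(\beta^{5/4}).$$

The explicit form and monotonicity of $\psi$ give $\psi\ge(1-2\beta^{1/2})\,\tilde a^2$ for small $\beta$. Combining these with (4), (6), (10) and (11),

$$\frac{F}{\beta^{7/2}}\ \ge\ \big(1-O(\beta^{1/2})\big)\,\frac{\sqrt2\,(\frac12+2z^2)^2}{\kappa z^{1/2}+O\big(\sqrt{\beta\ln(1/\beta)}\big)} .$$

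The numerator is bounded away from zero. The function $\sqrt2(\frac12+2z^2)^2/(\kappa z^{1/2})$ has its minimum at $z^2=1/28$, where it equals $2^{9/4}/(7U_0)=c_*$. This proves the lower bound in (C).

**Models that approach the bound.** Take $n\ge2$ inert doublets and no singlets, with

$$V=\lambda_0\big(|\Phi_0|^2-\tfrac12v^2\big)^2+\sum_{a,b}(M_\pm^2)_{ab}\Phi_a^\dagger\Phi_b+\|Z_5\|\big(|\Phi_0|^2-\tfrac12v^2\big)\sum_a|\Phi_a|^2+{\rm Re}\sum_{a,b}(Z_5)_{ab}(\Phi_0^\dagger\Phi_a)(\Phi_0^\dagger\Phi_b).$$

Here $\lambda_0>0$, the sums run over $1,\dots,n$, and $M_\pm^2$ and $Z_5$ are real and symmetric. The CP-even and CP-odd squared-mass matrices of the inert fields are $M^2_{e,o}=M_\pm^2\pm\frac12Z_5v^2$, so they can be prescribed freely.

Choose a probability measure $\nu$ with weights $c_i^2$ at distinct points $\alpha_i$, and let $r^2$ be its second moment. Put $\alpha={\rm diag}(\alpha_i)$. For small $\eta>0$ take

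$$M_e^2=(\tfrac12+\eta\alpha)^2,\qquad M_o^2=e^{\eta\Omega}(\tfrac12-\eta\alpha)^2e^{-\eta\Omega},$$

where $\Omega$ is the antisymmetric matrix with off-diagonal entries

$$\Omega_{ij}=\tau\,c_ic_j\,\frac{{\rm sgn}(\alpha_j-\alpha_i)}{|\alpha_j-\alpha_i|^{1/2}},\qquad \tau=\frac{\frac12+2r^2}{I[\nu]} .$$

Then $Z_5=O(\eta)$, so the new couplings are small. For small $\eta$ we also have $V\ge0$, so the vacuum is a global minimum.

Expanding in $\eta$ gives

$$2M_\pm^2=\tfrac12-\eta^2\big([\Omega,\alpha]-2\alpha^2\big)+O(\eta^3),\qquad c^T[\Omega,\alpha]\,c=\tau I[\nu].$$

Hence $c^TM_\pm^2c=\frac14(1-\eta^2)+O(\eta^3)$. Since $Z_4=0$, the lightest charged Higgs boson has $\beta\ge\eta\,(1-O(\eta))$, and $\beta\to0$ with $\eta$.

The $i$th even state and the $j$th odd state have $Z$ coupling $(e^{\eta\Omega})_{ij}$. The pairs with $i=j$, which carry almost all of the coupling, sit exactly at threshold. The open pairs are those with $\alpha_j>\alpha_i$, and they have $\ell=2\eta(\alpha_j-\alpha_i)(1+O(\eta))$. Summing over them,

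$$F=\sqrt2\,\tau^2I[\nu]\,\eta^{7/2}\,(1+O(\eta))=\frac{\sqrt2\,(\frac12+2r^2)^2}{I[\nu]}\,\eta^{7/2}\,(1+O(\eta)).$$

Let $\nu$ approximate the dilation of $\rho$ with $r^2=1/28$. The coefficient then comes arbitrarily close to $c_*$, which completes the proof of (C).

Two equal weights at $\pm1/\sqrt{28}$ give the coefficient $1.50$. The exponent $7/2$ therefore occurs already with three doublets in all.

## 5. Supersymmetric Models

Take any number of doublet and singlet superfields, arbitrary soft terms, and

$$W=\sum_{i,j}\Big(\mu_{ij}+\sum_k\lambda_{kij}S_k\Big)H_u^i\cdot H_d^j+W_S(S).$$

Define $\lambda^2$ as the maximum of $\sum_k|\sum_{ij}\lambda_{kij}u_id_j|^2$ over complex unit vectors $u$ and $d$. In the NMSSM this is the usual coupling.

Conjugate the down-type doublets so that all doublets have the same hypercharge. Each $\Phi_a$ is then a unit vector $(u_a,d_a)$ in the space of up-type and down-type flavours. Put $\zeta_{ab}=u_a^\dagger u_b-d_a^\dagger d_b$. The $D$-terms are

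$$V_D=\frac{g^2}{4}\sum\zeta_{ab}\zeta_{cd}\,(\Phi_a^\dagger\Phi_d)(\Phi_c^\dagger\Phi_b)+\frac{g'^2-g^2}{8}\Big(\sum\zeta_{ab}\Phi_a^\dagger\Phi_b\Big)^2 .$$

With $\chi=\zeta_{00}\zeta_{11}\in[-1,1]$, they contribute

$$Z_4^D=\tfrac12g^2\chi-\tfrac14(g^2-g'^2)|\zeta_{01}|^2\le\tfrac12g^2\chi .$$

The only other terms quartic in the doublets are the singlet $F$-terms. They contribute

$$Z_4^F\le\lambda^2\big(|d_0|^2|u_1|^2+|d_1|^2|u_0|^2\big)=\tfrac12\lambda^2(1-\chi).$$

The sum of these bounds is linear in $\chi$, so it is largest at $\chi=\pm1$. Therefore

$$\bar m^2\le m_{H^\pm}^2+\max\big(m_W^2,\ \tfrac12\lambda^2v^2-m_W^2\big). \tag{12}$$

For $\lambda\le0.7$, roughly the range in which the NMSSM stays perturbative up to the unification scale, the last term is at most $(92\ {\rm GeV})^2$.

Equation (12) is a tree-level relation. If heavy superpartners are integrated out and the effective potential is truncated at dimension four, (A)–(C) still apply with the corrected $Z_4$.

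## 6. Lepton, Hadron and Photon Colliders

Numerically, $\sigma_0\simeq12.2\ {\rm fb}\times(1\ {\rm TeV})^2/[s\,(1-m_Z^2/s)^2]$ for unpolarized beams. We adopt the criterion of Ref. [1], namely 100 produced events. The table gives the approximate masses, in GeV, below which this number of neutral pairs is guaranteed. The entries follow from (A), from (B), and from (B) with (12). Any number of singlets is allowed in each column, and beam radiation is neglected.

| $\sqrt s$ | Luminosity | $\bar m$, two doublets | $\bar m$, any number of doublets | $m_{H^\pm}$, any supersymmetric sector with $\lambda\le0.7$ |
|---|---|---|---|---|
| 0.5 TeV | 10 fb$^{-1}$ | 204 | 176 | 150 |
| 0.5 TeV | 4 ab$^{-1}$ | 249 | 246 | 228 |
| 1 TeV | 8 ab$^{-1}$ | 497 | 488 | 480 |
| 3 TeV | 5 ab$^{-1}$ | 1450 | 1370 | 1370 |
| 10 TeV | 10 ab$^{-1}$ | 4500 | 4030 | 4030 |

The first entry reproduces the 200–210 GeV of Ref. [1] and shows that singlets cannot lower it. Every pair counted consists of two distinct bosons, so it contains at least one state other than the known Higgs boson.

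At a hadron collider the same factor $F$ multiplies the leading-order rate for $q\bar q\to Z^*\to h_ih_j$. The bounds hold at each partonic energy, and hence after integration over the parton densities. The rate for $q\bar q'\to W^*\to H^\pm h_i$, summed over $i$, is proportional to $\sum_in_i\,\ell(m_{H^\pm},m_i)^{3/2}$. The function $\ell^{3/2}$ is convex in $m_i^2$. By (3), this rate is at least that of a single extra doublet whose two neutral states have mass $\bar m$.

The photon-collider reach of $0.8\sqrt s$ found in Ref. [1] has no such generalization. In an inert model a parity forbids single production, so nothing new is produced when all the new masses exceed $\sqrt s/2$. That value is thus the limit of any model-independent guarantee, and (B) approaches it as the luminosity grows.

## 7. Conclusions

The pair-production reach for the heavy neutral Higgs bosons does not depend on the minimality of the MSSM. In every doublet–singlet sector, a charged Higgs boson is accompanied by neutral pairs whose total rate is bounded below in terms of its mass and one quartic coupling. Singlets alone cannot reduce the rate below $\beta^3$. Additional doublets can, and the worst case at threshold is exactly $c_*\beta^{7/2}$.

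Two questions remain. At intermediate $\beta$ we have only bracketed the smallest possible rate, between the bounds (B), (C) and $\beta^3$. Also, a guaranteed production rate is not a guaranteed discovery. The rate may be spread over many mass pairs, and the decays may be invisible, so detection efficiencies must still be studied model by model.
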